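# A short proof that asymptotically conical shrinkers model singularities of closed mean curvature flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Zhao proved that every asymptotically conical self-shrinker models a type I singularity of a closed embedded mean curvature flow. We give a short proof. It follows a single quantity, a weighted supremum of the distance from the flow to the shrinker. The maximum principle confines the analysis to a compact set, and a compactness argument together with Brouwer's theorem produces the flow.

## 1. Introduction

An *asymptotically conical shrinker* is a smooth properly embedded hypersurface $\Sigma^n\subset\mathbb R^{n+1}$ satisfying $\vec H+x^\perp/2=0$, such that $R^{-1}\Sigma$ converges as $R\to\infty$ to the cone $\mathcal C$ over a smooth closed embedded hypersurface $\Gamma\subset S^n$. The convergence is in $C^\infty_{\rm loc}(\mathbb R^{n+1}\setminus\{0\})$, with multiplicity one.

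**Theorem.** *For every asymptotically conical shrinker $\Sigma$ there is a mean curvature flow $(\mathcal M_t)_{0\le t<1}$ of smooth closed embedded hypersurfaces in $\mathbb R^{n+1}$ such that*

(i) *$|A|\le C(|x|^2+1-t)^{-1/2}$ at every $x\in\mathcal M_t$;*

(ii) *$(1-t)^{-1/2}\mathcal M_t\to\Sigma$ in $C^\infty_{\rm loc}(\mathbb R^{n+1})$, with multiplicity one, as $t\to1$.*

*In particular, if $\Sigma$ is not a hyperplane, the flow develops a type I singularity at the origin at time $1$, modeled on $\Sigma$, and it has no other singular point at that time.*

A multiplicity-one hyperplane is never a singularity model [W]. Its exclusion is implicit in [LZ] and explicit in [CLSZ].

### Previous work

The existence of such a singularity is the main theorem of Lee and Zhao [LZ], who adapted Stolarski's construction for Ricci flow [St]. Chen, Lee, Sun and Zhao [CLSZ] gave a second proof, which produces a single singular point. They also treat forced flows, Riemannian ambient spaces, products with Euclidean factors, and prescribed first-order asymptotics. We do not address those extensions.

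These are the two proofs known to us, and both use a Ważewski box. The closed flow is transplanted to a graph over all of $\Sigma$, and pseudolocality controls the resulting error. The box constrains the stable part, the unstable part, and a weighted $C^2$ norm of the graph function. Most of the work goes into showing that a solution can leave the box only through the unstable side. This uses pointwise growth bounds for eigenfunctions, the structure of the nonlinear terms at infinity, barriers for the quasilinear graph equation, and interior estimates in several space-time regions.

### What is new

Our contribution is the proof. Along the rescaled flow $M_\tau$ we follow only the number
$$
S=\max_{0\le\tau\le T}\ \max_{x\in M_\tau}\ e^{\gamma\tau}(1+|x|^2)^{-k/2}\,d(x),
$$
where $d$ is a truncation of the distance to $\Sigma$. This number is defined for every closed flow, graphical or not. There are three steps.

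1. If $S$ is small, the curvature is bounded. On a compact set this follows from interpolation, and elsewhere from the maximum principle for $|A|^2$.
2. If, in addition, the unstable modes vanish at the final time $T$, then the bound on $S$ improves. The maximum defining $S$ is attained in a fixed compact set, so a compactness argument proves this.
3. If every flow in a certain finite-dimensional family violated the bound on $S$, Brouwer's theorem would give one whose unstable modes vanish at its exit time. This contradicts step 2.

The proof needs no pseudolocality, global graph, weighted Hölder spaces, pointwise eigenfunction bounds, or analysis of the exit direction. All we use about the nonlinear terms is that they are quadratic on compact sets.

Several ingredients are borrowed. Closing up $\Sigma$, perturbing by cut-off eigenfunctions, using polynomial weights as barriers, and selecting the perturbation topologically all follow [St, LZ]; see also [AV]. A truncated distance function is used near cylinders by Sun, Wang and Xue [SWX]. Integrating stable modes forward and unstable modes backward is the Lyapunov–Perron idea. Proving a weighted estimate by contradiction is a standard device in gluing constructions.

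## 2. Preliminaries

Let $B_R$ be the open ball of radius $R$ about the origin. Write $\Sigma_R=\Sigma\cap B_R$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Ambient derivatives are denoted by $D$ and intrinsic derivatives by $\nabla$.

A *rescaled flow* is a family of closed hypersurfaces $M_\tau$, parametrized so that $\partial_\tau X=\vec H+X/2$. Then
$$
\mathcal M_t=\sqrt{1-t}\;M_{-\log(1-t)} \tag{1}
$$
is a mean curvature flow, and conversely. Put $\Box=\partial_\tau-\Delta_{M_\tau}$. For a function $\phi$ on $\mathbb R^{n+1}$, restricted to the flow,
$$
\Box\phi=\tfrac12\,x\cdot D\phi-\operatorname{tr}_{TM_\tau}D^2\phi .
\qquad\text{In particular,}\quad \Box|x|^2=|x|^2-2n. \tag{2}
$$

On $\Sigma$, whose points we call $y$, set
$$
\mathcal L=\Delta_\Sigma-\tfrac12\,y\cdot\nabla,\qquad L=\mathcal L+|A_\Sigma|^2+\tfrac12 .
$$
These operators are symmetric in $L^2=L^2(\Sigma,e^{-|y|^2/4})$, whose inner product and norm we denote by $(\cdot,\cdot)$ and $\|\cdot\|$. The shrinker equation gives $\mathcal L|y|^2=2n-|y|^2$. Since $\Sigma$ has Euclidean volume growth, every power of $\langle y\rangle$ lies in $L^2$.

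We use three standard facts about parabolic equations.

**(F1)** A smooth closed embedded hypersurface generates a unique rescaled flow on a maximal interval $[0,\tau_{\max})$, and this flow stays embedded. If $\tau_{\max}<\infty$, then $|A|$ is unbounded. If $T<\tau_{\max}$, the flows of all $C^\infty$-nearby hypersurfaces exist on $[0,T]$ and depend continuously on their initial data. See [Ma, Chapters 1–2].

**(F2)** Along a rescaled flow, $\Box|A|^2\le 2|A|^4-|A|^2$. If $|A|\le\Lambda$ on $[0,T]$, then $|\nabla^\ell A|\le C_\ell$ on $[0,T]$. Here $C_\ell$ depends only on $n,\ell,\Lambda$ and initial bounds for $|\nabla A|,\dots,|\nabla^\ell A|$, and not on $T$. See [H, §2].

**(F3)** If $w$ and its weak derivatives $\partial_\tau w,\nabla w,\nabla^2w$ are bounded on $Q=\Sigma_{R+1}\times[a-1,a]$, then
$$
\sup_{\Sigma_R}|\nabla w(\cdot,a)|\le C_R\big(\|w\|_{L^\infty(Q)}+\|(\partial_\tau-L)w\|_{L^\infty(Q)}\big).
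$$
This is the linear interior $W^{2,1}_q$ estimate [Li, Chapter VII] with $q>n+2$, followed by Sobolev embedding.

We also need the well-known discreteness of the spectrum of $L$ (see [BW]). We include the proof.

**Lemma 1.** *There is an orthonormal basis $(\varphi_i)$ of $L^2$ consisting of smooth functions with $L\varphi_i=-\lambda_i\varphi_i$, where $\lambda_1<0$ and $\lambda_i\to\infty$. For each $i$ and $\varepsilon>0$ there is $\psi\in C_c^\infty(\Sigma)$ with*
$$
\|\psi-\varphi_i\|+\|(L+\lambda_i)\psi\|\le\varepsilon .
$$

*Proof.* For $f\in C_c^\infty(\Sigma)$, integrate $f^2\mathcal L|y|^2$ by parts. This gives
$$
\||y|f\|^2-2n\|f\|^2\le4\||y|f\|\,\|\nabla f\|,
\qquad\text{so}\qquad
\||y|f\|^2\le4n\|f\|^2+16\|\nabla f\|^2 .
$$
Let $H^1$ be the completion of $C_c^\infty(\Sigma)$ in the norm $\|f\|+\|\nabla f\|$. By this inequality and Rellich's theorem, $H^1$ embeds compactly in $L^2$. As $|A_\Sigma|$ is bounded, the spectral theorem gives the basis, with $\varphi_i\in H^1$. Testing with a constant gives $\lambda_1\le-\frac12$.

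Let $\zeta=\zeta_0(|y|^2/R^2)$, where $\zeta_0\in C_c^\infty(\mathbb R)$ equals $1$ on $[0,1]$. Then $\nabla\zeta$ and $\mathcal L\zeta$ vanish on $\Sigma_R$ and are bounded independently of $R\ge1$. Hence
$$
(L+\lambda_i)(\zeta\varphi_i)=2\nabla\zeta\cdot\nabla\varphi_i+\varphi_i\mathcal L\zeta\to0
$$
in $L^2$ as $R\to\infty$. Take $\psi=\zeta\varphi_i$ with $R$ large. ∎

For the rest of the paper, fix any $\gamma>0$ different from all the $\lambda_i$.

## 3. The distance to $\Sigma$

Since $\Sigma$ is asymptotically conical, $|\nabla^\ell A_\Sigma|\le C_\ell\langle y\rangle^{-\ell-1}$, and $\Sigma$ has a tubular neighborhood of uniform width. Choose a unit normal $\mathbf n$. Fix $r\in(0,\frac13)$ such that $6r\sup|A_\Sigma|\le1$ and
$$
(y,s)\mapsto x=y+s\,\mathbf n(y)
$$
is a diffeomorphism from $\Sigma\times(-3r,3r)$ onto the $3r$-neighborhood of $\Sigma$. Write its inverse as $y=\pi(x)$, $s=s(x)$. The derivatives of $\pi$ and $s$ of each positive order are bounded.

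Let $\kappa_1,\dots,\kappa_n$ be the eigenvalues of $d\mathbf n$ at $y$. The shrinker equation says $\sum\kappa_i=\frac12y\cdot\mathbf n$. We have $Ds=\mathbf n(y)$. The Hessian $D^2s$ annihilates $\mathbf n$, and its other eigenvalues are $\kappa_i/(1+s\kappa_i)$, which have absolute value at most $1/(3r)$.

Let $\nu$ be a unit normal of a rescaled flow. Within the tubular neighborhood, (2) gives
$$
\Box s=\tfrac12(y\cdot\mathbf n+s)-\sum_i\frac{\kappa_i}{1+s\kappa_i}+D^2s(\nu,\nu).
$$
Using the shrinker equation and $1-(\nu\cdot\mathbf n)^2=|\nabla s|^2$, we obtain
$$
|\Box s-qs|\le\frac{|\nabla s|^2}{3r},
\qquad\text{where}\quad q=\frac12+\sum_i\frac{\kappa_i^2}{1+s\kappa_i}\quad\text{is bounded.} \tag{3}
$$

Fix a smooth nondecreasing function $\chi$ with $\chi(t)=t$ for $t\le r$ and $\chi(t)=2r$ for $t\ge2r$. Put
$$
d(x)=\chi(\operatorname{dist}(x,\Sigma)).
$$
Then $d<1$, the function $d^2$ is smooth on $\mathbb R^{n+1}$, and $d=|s|$ wherever $d<r$.

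**Lemma 2.** *There are $k\ge1$ and $R_0$ with the following property. Let*
$$
G(x,\tau)=e^{\gamma\tau}\langle x\rangle^{-k}d(x).
$$
*If the maximum of $G$ over a rescaled flow $(M_\tau)_{0\le\tau\le T}$ is positive and is attained at $(x,\tau)$ with $\tau>0$, then $|x|<R_0$.*

*Proof.* We first show that $\Box d^2\le C_0d^2$, with $C_0$ depending only on $\Sigma$ and $\chi$. Where $|s|<r$, (3) gives
$$
\Box s^2=2s\,\Box s-2|\nabla s|^2\le2qs^2 .
$$
Where $r\le|s|\le2r$, the function $\Box d^2$ is bounded, by (3) and $|\nabla s|\le1$, while $d\ge r$. Elsewhere $d$ is constant.

Next let $w=\langle x\rangle^{2k}$. By (2) and $|\nabla|x|^2|\le2|x|$,
$$
\frac{\Box w}{w}\ \ge\ k\,\frac{|x|^2-2n}{1+|x|^2}-\frac{4k(k-1)}{1+|x|^2}.
$$
Fix $k\ge1$ with $k>C_0+2\gamma$. There is then $R_0$ such that $\Box w>(C_0+2\gamma)w$ for $|x|\ge R_0$.

Let $S>0$ be the maximum of $G$. The function $d^2-S^2e^{-2\gamma\tau}w$ is nonpositive on the flow and vanishes at $(x,\tau)$. At that point,
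$$
0\le\Box\big(d^2-S^2e^{-2\gamma\tau}w\big)\le S^2e^{-2\gamma\tau}\big((C_0+2\gamma)w-\Box w\big).
$$
Hence $|x|<R_0$. ∎

## 4. The initial hypersurfaces

**Closing up $\Sigma$.** The link $\Gamma$ bounds a region in $S^n$. This follows from the Jordan–Brouwer theorem if $n\geq2$, and if $n=1$ then $\Gamma$ is an even number of points. So $\Gamma$ is the regular zero set of a smooth function $f$ on $S^n$.

Choose a smooth function $\beta$ with $\beta=0$ on $[0,3]$, $\beta'>0$ on $(3,\infty)$, and $\beta(t)\to\infty$ as $t\to\infty$. The set
$$
\widehat{\mathcal C}=\{x\ne0:\ f(x/|x|)=\beta(|x|)\}
$$
is a regular level set in $\mathbb R^{n+1}\setminus\{0\}$. It is bounded, and it agrees with $\mathcal C$ in $B_3\setminus\{0\}$.

For large integers $j$, the part of $j^{-1}\Sigma$ in $B_3\setminus B_{1/2}$ is a normal graph over $\mathcal C$, and the graph function tends smoothly to zero as $j\to\infty$. Multiply this function by a fixed cutoff that equals $1$ on $B_{3/2}$ and is supported in $B_2$. This joins $j^{-1}\Sigma\cap B_1$ to $\widehat{\mathcal C}\setminus B_2$. Dilating by $j$ gives a smooth closed embedded hypersurface $N_j$ with
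$$
N_j\cap B_j=\Sigma\cap B_j,\qquad N_j\subset B_{Cj},\qquad |\nabla^\ell A|\le C_\ell\, j^{-\ell-1}\ \text{ on }N_j\setminus B_j .
$$

**Perturbing.** Let $E=\operatorname{span}\{\varphi_i:\lambda_i<\gamma\}$, and let $\Pi:L^2\to E$ be the orthogonal projection. Since $E$ is finite-dimensional, there is a cutoff function $\eta\in C_c^\infty(\Sigma)$ with
$$
(\eta p,p)>0\qquad\text{for all }p\in E\setminus\{0\}. \tag{4}
$$
In particular, $p\mapsto\Pi(\eta p)$ is an automorphism of $E$.

Fix a closed ball $P\subset E$ centered at $0$, so small that $|\eta p|\le r/2$ for all $p\in P$. For $j$ large and $p\in P$, let $N_{j,p}$ be obtained from $N_j$ by moving each $y\in\operatorname{supp}\eta$ to $y+\eta(y)p(y)\mathbf n(y)$. This hypersurface is closed and embedded. There are constants $K\ge1$ and $C_\ell$ such that
$$
|A|\le K\langle x\rangle^{-1},\qquad|\nabla^\ell A|\le C_\ell\qquad\text{on }\Sigma\text{ and on every }N_{j,p}. \tag{5}
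$$

Let $M^{j,p}_\tau$ be the rescaled flow starting from $N_{j,p}$. For $T$ less than its maximal time, define
$$
S_j(p,T)=\max\{G(x,\tau):\ 0\le\tau\le T,\ x\in M_\tau^{j,p}\}.
$$
By (F1), $S_j$ is continuous, and its domain is relatively open in $P\times[0,\infty)$. We call $(p,T)$ **admissible** if it lies in this domain and $S_j(p,T)\le2/j$.

Only $j$ remains to be chosen. All constants below are independent of $j,p,T$ and $\tau$. We write $M_\tau$ for $M_\tau^{j,p}$.

## 5. Admissible flows have bounded curvature

Let $U_R=\{y+s\,\mathbf n(y):y\in\Sigma_R,\ |s|\le r\}$. We say that a hypersurface $M$ is the *graph of $u$ over $\Sigma_R$* if $u$ is smooth and
$$
M\cap U_R=\{y+u(y)\mathbf n(y):y\in\Sigma_R\}.
$$

**Lemma 3.** *There are constants $\varepsilon_0\in(0,r)$ and $C_\ell$, independent of $R$, with the following property. Suppose that $|A|\le2K$ up to time $\tau$, and that $d\le\varepsilon\le\varepsilon_0$ on $M_\tau\cap B_{R+3}$. Then $\pi:M_\tau\cap U_R\to\Sigma_R$ is a finite covering, possibly with empty fibers. Its sheets are locally graphs of functions $u$ with*
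$$
|\nabla^\ell u|\le C_\ell\,\varepsilon^{2/3}\qquad(\ell\ge0).
$$
*The number of sheets over a point is constant on any time interval on which the hypotheses hold.*

*Proof.* By (F2) and (5), all $|\nabla^\ell A|$ are uniformly bounded on $M_\tau$. Consider a unit-speed geodesic of $M_\tau$ of length $1$ starting in $B_{R+2}$. Along it, $|s|\le\varepsilon$ and $|s''|\le C$. Taylor's formula with step $\sqrt\varepsilon$ gives
$$
|\nabla s|\le C\sqrt\varepsilon\le\tfrac12\qquad\text{on }M_\tau\cap B_{R+2},
$$
provided $\varepsilon_0$ is small.

Thus $M_\tau$ meets the normal segments of $U_{R+1}$ uniformly transversally, and never at their endpoints. Since $M_\tau$ is compact, the number of intersections with the segment at $y$ is finite and locally constant in $(y,\tau)$. This proves the covering statements, even over $\Sigma_{R+1}$.

The map $\pi|_{M_\tau}$ has bounded derivatives of every positive order there, and its differential has bounded inverse. So each local graph function $u=s\circ(\pi|_{M_\tau})^{-1}$ has uniformly bounded derivatives of every order. Now apply the interpolation inequality
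$$
\|u\|_{C^\ell}\le C\|u\|_{C^0}^{2/3}\|u\|_{C^{3\ell}}^{1/3}
$$
on geodesic balls of $\Sigma$ of a fixed small radius, centered in $\Sigma_R$. ∎

Set $\rho_j=\log j$.

**Lemma 4.** *Let $j$ be large and let $(p,T)$ be admissible. For $0\le\tau\le T$, the hypersurface $M_\tau$ is a graph over $\Sigma_{\rho_j}$, and*
$$
|A|\le\min\{2K,\ C\langle x\rangle^{-1}\}\qquad\text{on all of }M_\tau .
$$

*Proof.* Let $T'\le T$ be maximal such that $|A|\le2K$ on $[0,T']$. We work on this interval. Admissibility gives
$$
d\le 2j^{-1}(\rho_j+4)^k\qquad\text{on }M_\tau\cap B_{\rho_j+3},
$$
and the right side tends to $0$ as $j\to\infty$. So Lemma 3 applies with $R=\rho_j$. There is exactly one sheet, because this holds at $\tau=0$, and its $C^2$ norm tends to zero uniformly as $j\to\infty$. By (5), for large $j$,
$$
|A|<2K\ \text{ where }|x|\le3K,\qquad |A|^2<\tfrac15\ \text{ where }|x|=3K .
$$

In the region $|x|\ge3K$ we compare $|A|^2$ with
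$$
b=\frac{9K^2}{z},\qquad z=|x|^2+36K^2 .
$$
We have $b=\frac15$ where $|x|=3K$, and $b\ge9K^2/(5|x|^2)$ throughout the region. So $|A|^2<b$ on the boundary of the region and, by (5), at $\tau=0$. Since $\Box z\le z-36K^2$ and $|\nabla z|^2\le4z$,
$$
\Box b=-\frac{9K^2}{z^2}\Big(\Box z+\frac{2|\nabla z|^2}{z}\Big)\ge-b+\frac{9K^2(36K^2-8)}{z^2}>2b^2-b .
$$
At a first point of the region where $|A|^2=b$, we would have $\Box(|A|^2-b)\ge0$. This contradicts (F2) and the last inequality. Hence $|A|^2<b\le\frac15$ in the region.

We have shown that $|A|<2K$ everywhere on $[0,T']$. Therefore $T'=T$, and the stated bounds follow. ∎

For admissible $(p,T)$, let $u(\cdot,\tau)$ be the graph function over $\Sigma_{\rho_j}$. We extend it by zero to regard it as an element of $L^2$. For large $j$ we have $u(\cdot,0)=\eta p$.

**Lemma 5.** *Let $(p,T)$ be admissible and put $S=S_j(p,T)$. For each fixed $R$, all large $j$, and $0\le\tau\le T$,*
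$$
|u|\le2^kSe^{-\gamma\tau}\langle y\rangle^k\ \text{ on }\Sigma,\qquad
|\partial_\tau u-Lu|\le C_R\,(Se^{-\gamma\tau})^{4/3}\ \text{ on }\Sigma_R .
$$

*Proof.* The first bound follows from the definition of $S$ and $\langle y+u\mathbf n\rangle\le2\langle y\rangle$.

For the second, substitute $s(X)=u(\pi(X),\tau)$ in (3). If $g_u$ denotes the metric of the graph, pulled back to $\Sigma$, this gives
$$
\partial_\tau u=\Delta_{g_u}u-du\big(D\pi(\vec H+X/2)\big)+qu+O(|\nabla u|^2).
$$
The coefficients of $\Delta_{g_u}$, the vector $D\pi(\vec H+X/2)$, and $q$ are smooth functions of $(y,u,\nabla u,\nabla^2u)$. For $u\equiv0$ they reduce to the coefficients of $\Delta_\Sigma$, the vector $y^T/2$, and $|A_\Sigma|^2+\frac12$. Hence
$$
|\partial_\tau u-Lu|\le C_R\big(|u|+|\nabla u|+|\nabla^2u|\big)^2\qquad\text{on }\Sigma_R .
$$
Now apply Lemma 3 with $\varepsilon=(R+4)^kSe^{-\gamma\tau}$. ∎

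## 6. The a priori estimate

**Proposition 6.** *Let $j$ be sufficiently large. If $(p,T)$ is admissible, $T>0$, and $\Pi u(\cdot,T)=0$, then $S_j(p,T)<1/j$.*

*Proof.* Suppose not. Then along a sequence $j\to\infty$ there are admissible pairs $(p_j,T_j)$, with graph functions $u_j$, such that $\Pi u_j(\cdot,T_j)=0$ and
$$
1/j\le\sigma_j:=S_j(p_j,T_j)\le2/j .
$$
Put $v_j=e^{\gamma\tau}u_j/\sigma_j$. By Lemma 5, for each $R$,
$$
|v_j|\le2^k\langle y\rangle^k,\qquad
\sup_{\Sigma_R\times[0,T_j]}|(\partial_\tau-L-\gamma)v_j|\le C_R\,\sigma_j^{1/3}\to0 . \tag{6}
$$
In particular, $\|v_j(\cdot,\tau)\|\le C$.

*Step 1: $|v_j|\ge1$ somewhere in a fixed compact set.* Let the maximum $\sigma_j$ of $G$ be attained at $(x_j,\tau_j)$. If $\tau_j>0$, then $|x_j|<R_0$ by Lemma 2. If $\tau_j=0$, then $x_j$ lies over $\operatorname{supp}\eta$, because $G(\cdot,0)$ vanishes on $\Sigma$ and is less than $1/j$ outside $B_j$.

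So the points $x_j$ are bounded, and $d(x_j)\to0$. For large $j$, the points $y_j=\pi(x_j)$ are therefore defined and bounded, and
$$
|v_j(y_j,\tau_j)|=\langle x_j\rangle^k\ge1. \tag{7}
$$

*Step 2: each coefficient $c_{ij}(\tau)=(v_j(\cdot,\tau),\varphi_i)$ tends to zero as $j\to\infty$, uniformly on $[0,T_j]$.* Fix $i$ and $\varepsilon>0$. Take $\psi$ from Lemma 1 and put $c(\tau)=(v_j(\cdot,\tau),\psi)$. Since $\psi$ has compact support, (6) and integration by parts give
$$
c'=(v_j,(L+\gamma)\psi)+o(1),
$$
uniformly in $\tau$. Thus, for large $j$ and with $C$ independent of $\varepsilon$,
$$
|c'-(\gamma-\lambda_i)c|\le C\varepsilon,\qquad|c-c_{ij}|\le C\varepsilon .
$$
Integrate the differential inequality backward from $T_j$ if $\lambda_i<\gamma$, and forward from $0$ if $\lambda_i>\gamma$. In either case $|c|$ exceeds its starting value by at most $C\varepsilon/|\gamma-\lambda_i|$. Since $\varepsilon$ is arbitrary,
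$$
\sup_{[0,T_j]}|c_{ij}|\le o(1)+
\begin{cases}|c_{ij}(T_j)|&\text{if }\lambda_i<\gamma,\\ |c_{ij}(0)|&\text{if }\lambda_i>\gamma.\end{cases} \tag{8}
$$

If $\lambda_i<\gamma$, then $c_{ij}(T_j)=0$ by hypothesis, and the claim follows. In particular,
$$
\Pi(\eta p_j/\sigma_j)=\Pi v_j(\cdot,0)\to0 .
$$
By (4), $p_j/\sigma_j\to0$ in $E$. Hence $v_j(\cdot,0)\to0$ in $C^2$ and in $L^2$. Now (8) gives the claim for $\lambda_i>\gamma$ as well.

*Step 3: the contradiction.* Apply (F3) to $v_j-v_j(\cdot,0)$, extended by zero to $\tau<0$. By (6) and the $C^2$ bound on $v_j(\cdot,0)$, the gradients of $v_j(\cdot,\tau_j)$ are bounded on each $\Sigma_R$, uniformly for large $j$.

A subsequence of $v_j(\cdot,\tau_j)$ therefore converges locally uniformly to a continuous function $v$. By (6) and dominated convergence, it also converges in $L^2$. Step 2 shows that $v$ is orthogonal to every $\varphi_i$, so $v=0$. This contradicts (7). ∎

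## 7. Proof of the theorem

We have $S_j(p,0)\ge c\max|\eta p|$ with $c>0$ independent of $j$. By (4), $\max|\eta p|$ has a positive minimum on $\partial P$. Fix $j$ so large that Lemma 4 and Proposition 6 hold, that $\rho_j>\sqrt{2n}$, and that
$$
S_j(p,0)>2/j\qquad\text{for all }p\in\partial P. \tag{9}
$$
Let $\tau_{\max}(p)$ be the maximal time of $M_\tau^{j,p}$.

**Claim.** *There is $p\in P$ such that $(p,T)$ is admissible for every $T<\tau_{\max}(p)$.*

Suppose not. Then for each $p\in P$ the function
$$
h(p,T)=S_j(p,T)-\frac{1+e^{-T}}{j}
$$
is positive for some $T<\tau_{\max}(p)$. Let $T(p)$ be the least $T\ge0$ with $h(p,T)\ge0$.

The function $h$ is continuous. It is *strictly* increasing in $T$, because $S_j$ is nondecreasing in $T$. So $h(p,T)<0$ for $0\le T<T(p)$, and $h(p,T)>0$ for $T(p)<T<\tau_{\max}(p)$. For fixed $T$, each of these strict inequalities persists under small changes of $p$. Hence $T(p)$ is continuous.

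If $T(p)>0$, then $h(p,T(p))=0$, so
$$
1/j<S_j(p,T(p))<2/j. \tag{10}
$$
In this case Lemma 4 shows that $M^{j,p}_{T(p)}$ is the graph of a function $u_p$ over $\Sigma_{\rho_j}$. If $T(p)=0$, the same holds with $u_p=\eta p$.

By (F1), these hypersurfaces vary continuously with $p$. So does their unique intersection with each closed normal segment of $U_{\rho_j}$. As $|u_p|\le r$, dominated convergence shows that
$$
a:P\to E,\qquad a(p)=\Pi u_p,
$$
is continuous.

On $\partial P$ we have $T(p)=0$ by (9), and hence $(a(p),p)=(\eta p,p)>0$. By Brouwer's theorem, $a(p)=0$ for some $p\in P$. There are two cases.

- If $T(p)>0$, then (10) contradicts Proposition 6.
- If $T(p)=0$, then $\Pi(\eta p)=0$, so $p=0$. But $N_j$ agrees with $\Sigma$ in $B_j$, so $S_j(0,0)<1/j$. Thus $h(0,0)<0$, contradicting $T(0)=0$.

This proves the claim.

Take $p$ as in the claim. By Lemma 4 and (F1), the flow $M_\tau$ exists for all $\tau\ge0$, is embedded, and satisfies $|A|\le C\langle x\rangle^{-1}$. Under the change of variables (1), this is (i).

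For (ii), fix $R\ge\rho_j$. Admissibility gives
$$
d\le 2j^{-1}(R+4)^ke^{-\gamma\tau}\qquad\text{on }M_\tau\cap B_{R+3}.
$$
So for large $\tau$ we have $M_\tau\cap B_{R-1}\subset U_R$. By Lemma 3, $M_\tau\cap U_R$ is a covering of $\Sigma_R$ whose sheets converge smoothly to $\Sigma$ as $\tau\to\infty$.

It remains to count the sheets. Their number is locally constant on $\Sigma_R$, and it equals one over $\Sigma_{\rho_j}$ by Lemma 4. On each component of $\Sigma_R$, the function $|y|^2$ attains a minimum, and at that point
$$
0\le\mathcal L|y|^2=2n-|y|^2 .
$$
So every component meets $\Sigma_{\rho_j}$, and there is exactly one sheet everywhere. This proves (ii).

Finally, (ii) says that every tangent flow of $\mathcal M_t$ at $(0,1)$ is $(\sqrt{-t}\,\Sigma)_{t<0}$ with multiplicity one. If $\Sigma$ is not a hyperplane, then $A_\Sigma\not\equiv0$, so $|A|$ is comparable to $(1-t)^{-1/2}$ at points of $\mathcal M_t$ tending to the origin. Thus $(0,1)$ is a singular point. By (i), the singularity is of type I, and the curvature stays bounded away from the origin. ∎
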